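\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\Box}{\square}
\newcommand{\Dia}{\lozenge}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\all}{[{\uparrow}]}
\newcommand{\some}{\langle{\uparrow}\rangle}
\newcommand{\someB}{\langle{\succeq}\rangle_B}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\trees}{\mathcal{T}}
\newcommand{\ser}{\mathsf{ser}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\uni}{\mathsf{uni}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\clash}{\mathsf{clash}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\lit}{\mathsf{lit}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tow}{\mathrm{tow}}
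\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\aexp}{\mathrm{AEXP}_{\mathrm{pol}}}

\begin{document}

\title{The Complexity of Arrow Update Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Ditmarsch, van der Hoek, Kooi and Kuijer showed that for every goal formula of \emph{arbitrary arrow update model logic} (AAUML) one can construct a single arrow update that achieves the goal wherever it is achievable. Their construction is non-elementary, and they conjectured that this cannot be avoided. We refute this conjecture and determine the complexity of synthesis. For goals of size $n$, synthesis can be done in time $2^{2^{O(n^2)}}$. This is optimal: for some goals, with one agent and one quantifier, every solution has $2^{2^{\Omega(n^2)}}$ outcomes. We also show that satisfiability for AAUML is $\aexp$-complete. In contrast, if quantifiers and updates are restricted to a non-empty proper subgroup of the agents, then solutions of non-elementary size are needed. The proof of this also shows that multi-agent \emph{refinement modal logic} is \textsc{Tower}-complete.
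\end{abstract}

\paragraph*{Keywords:} modal logic, dynamic epistemic logic, synthesis, refinement, complexity

\section{Introduction}

\paragraph*{Arrow update models}
In a relational model, the uncertainty of an agent is represented by arrows between states. An \emph{arrow update model} \cite{KR} describes an event that changes this uncertainty. It makes one copy of each state for each of its \emph{outcomes}, and it uses conditions on the source and the target of an arrow to decide between which copies that arrow survives. The logic AAUML \cite{AUS} has a modality $\dia{U,o}$ for executing the arrow update model $U$ with outcome $o$. It also has a quantifier: $\some\phi$ says that some arrow update makes $\phi$ true.

\paragraph*{Synthesis}
Suppose that we want agent $a$ to consistently believe $p$, so that our goal is $\Dia_a\top\wedge\Box_ap$. This can be achieved exactly where $\Dia_ap$ holds, and the same update works in all those situations: keep only the arrows that point to $p$-states. The main theorem of van Ditmarsch, van der Hoek, Kooi and Kuijer \cite{AUS} is that every goal behaves like this. From any formula $\phi$ of AAUML one can compute $(U,o)$ such that $\some\phi\leftrightarrow\dia{U,o}\phi$ is valid. Their result was inspired by the action model synthesis of Hales \cite{Hales}; see also \cite{FHT}.

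The procedure of \cite{AUS} removes the quantifiers in $\phi$ one by one, at exponential cost each time. In their concluding section the authors conjecture that the synthesis problem itself is non-elementary. They also propose \emph{$B$-restricted} synthesis, where only the agents in a group $B$ may gain information.

\paragraph*{Refinement modal logic}
The quantifier of AAUML is equivalent to the quantifier for the group of all agents in refinement modal logic (RML) \cite{RML}. The earlier work closest to ours is that of Bozzelli, van Ditmarsch and Pinchinat \cite{BDP}. They prove an exponential-size model property for one-agent RML, and show that its satisfiability problem is complete for $\aexp$, alternating exponential time with polynomially many alternations. Achilleos and Lampis \cite{AL} settled the fragments with a fixed number of alternations. Our upper bound follows the strategy of \cite{BDP} of letting quantifiers range over small trees. However, RML has no update modalities. In AAUML these multiply the model, and their conditions may again contain updates and quantifiers, so we need a different argument to obtain small trees.

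The complexity of multi-agent RML, with quantifiers for individual agents, was left open in \cite{BDP}. A related logic, modal logic with propositional quantifiers on trees, was shown to be \textsc{Tower}-complete by Bednarczyk and Demri \cite{BD}. Their quantifiers can single out one node of a tree, which is impossible in a bisimulation invariant logic such as RML.

\paragraph*{Results in the paper}
We obtain the following.
\begin{itemize}
\item Synthesis for AAUML can be done in time $2^{2^{O(n^2)}}$, however deeply quantifiers and updates are nested (Theorem~\ref{thm:upper}). So the conjecture of \cite{AUS} is false.
\item In the worst case every solution has $2^{2^{\Omega(n^2)}}$ outcomes, whatever conditions it uses (Theorem~\ref{thm:lower}). So the complexity of synthesis is $2^{2^{\Theta(n^2)}}$.
\item For every non-empty proper subgroup $B$ of the agents, $B$-restricted synthesis is non-elementary (Theorem~\ref{thm:Blower}).
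\item Satisfiability is $\aexp$-complete for AAUML (Corollary~\ref{cor:sat}) and \textsc{Tower}-complete for RML with at least two agents (Theorem~\ref{thm:tower}).
\end{itemize}

\paragraph*{Overview of content}
Section~\ref{sec:logic} recalls AAUML. Section~\ref{sec:upper} gives the synthesis procedure, and Section~\ref{sec:lower} proves that it is optimal. Section~\ref{sec:group} treats subgroups of agents and RML.

\section{Arbitrary arrow update model logic}\label{sec:logic}

We fix a finite non-empty set $A$ of agents and a countably infinite set $P$ of atoms. Constants hidden in $O$-notation may depend on $A$.

\subsection{Structures}

A \emph{model} $M=(S,R,V)$ has a non-empty set $S$ of states, a relation $R_a\subseteq S\times S$ for each agent $a$, and a set $V(p)\subseteq S$ for each atom $p$. For non-empty $X\subseteq S$, the submodel induced by $X$ is written $M|X$. A \emph{tree} is a model with a root from which each state is reached by exactly one agent-labelled path. We regard a tree as pointed at its root.

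Let $B\subseteq A$. We call $(M',s')$ a \emph{$B$-refinement} of $(M,s)$ if there is a relation $Z\subseteq S\times S'$ containing $(s,s')$ such that, whenever $uZu'$:
\begin{description}
\item[atoms] $u$ and $u'$ satisfy the same atoms;
\item[back] if $a\in A$ and $u'R'_av'$, then $uR_av$ and $vZv'$ for some $v$;
\item[forth] if $a\notin B$ and $uR_av$, then $u'R'_av'$ and $vZv'$ for some $v'$.
\end{description}
For $B=\emptyset$ this is bisimilarity. For $B=A$ we just say \emph{refinement}. Refinement is reflexive and transitive, and $(M|X,s)$ is a refinement of $(M,s)$ for all $s\in X$. Every pointed model is bisimilar to a tree, its unravelling.

An \emph{arrow update model} $U$ consists of a finite non-empty set $O$ of \emph{outcomes} and finitely many \emph{arrows} $(o,\chi)\to_a(o',\chi')$, where $o,o'\in O$, $a\in A$, and the \emph{conditions} $\chi,\chi'$ are formulas. An \emph{arrow update} is a pair $(U,o)$ with $o\in O$.

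\subsection{Syntax}

\begin{definition}[Syntax]
The language $\lang$ is given by
\[\phi::=p\mid\top\mid\neg\phi\mid(\phi\wedge\phi)\mid\Box_a\phi\mid[U,o]\phi\mid\all\phi,\]
where the conditions of $U$ are previously constructed formulas. Formulas without $[U,o]$ and $\all$ are \emph{basic modal}. Other connectives and the duals $\Dia_a$, $\dia{U,o}$, $\some$ are the usual abbreviations.
\end{definition}

The conditions of $U$ count as subformulas of $[U,o]\phi$. The \emph{size} $|\phi|$ is $1$ for atoms and $\top$. Each of $\neg$, $\wedge$, $\Box_a$, $\all$ adds $1$ to the total size of its arguments. Finally $|[U,o]\phi|=|U|+|\phi|$, where $|U|$ is the number of outcomes plus the sum, over all arrows, of the sizes of their two conditions.

The \emph{depth} $\delta(\phi)$ is the usual modal depth, extended by $\delta(\all\phi)=\delta(\phi)$ and $\delta([U,o]\phi)=\delta(\phi)+c$, where $c$ is the largest depth of a condition of $U$ (or $0$ if there are none). Note that $\delta(\phi)<|\phi|$.

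\subsection{Semantics}

\begin{definition}[Semantics]
The model $M*U$ has domain $S\times O$, and $(s,o)$ satisfies the same atoms as $s$. There is an $a$-arrow from $(s,o)$ to $(s',o')$ iff $sR_as'$ and $U$ has an arrow $(o,\chi)\to_a(o',\chi')$ with $M,s\models\chi$ and $M,s'\models\chi'$. The basic modal clauses are standard, and
\[\begin{array}{lcl}
M,s\models[U,o]\phi&\text{iff}&M*U,(s,o)\models\phi,\\
M,s\models\all\phi&\text{iff}&M,s\models[U,o]\phi\text{ for all $(U,o)$ with basic modal conditions.}
\end{array}\]
\end{definition}

\begin{definition}[Synthesis]
A \emph{solution} for $\phi\in\lang$ is an arrow update $(U,o)$ such that $\models\some\phi\leftrightarrow\dia{U,o}\phi$. The \emph{synthesis problem} is to compute a solution from $\phi$.
\end{definition}

This is called global synthesis in \cite{AUS}. We use the following results from that paper.

\begin{proposition}[\cite{AUS}]\label{prop:known}
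Let $\phi\in\lang$.
\begin{enumerate}
\item $\phi$ is equivalent to a basic modal formula of depth at most $\delta(\phi)$ that contains only atoms of $\phi$.
\item $M,s\models\some\phi$ iff some refinement of $(M,s)$ satisfies $\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The equivalence in (1) is proved in \cite[Section 3.3]{AUS}, by eliminating innermost dynamic operators. We only have to observe that this introduces no atoms and respects the bound on the depth. The Boolean steps do not increase depth. The two modal steps are
\begin{align*}
[U,o]\Box_a\psi&\ \leftrightarrow\bigwedge_{(o,\chi)\to_a(o',\chi')}\bigl(\chi\to\Box_a(\chi'\to[U,o']\psi)\bigr),\\
\some\bigwedge_{a\in A}\Bigl(\bigwedge_{\chi\in\Phi_a}\Dia_a\chi\wedge\Box_a\psi_a\Bigr)&\ \leftrightarrow\ \bigwedge_{a\in A}\bigwedge_{\chi\in\Phi_a}\Dia_a\some(\chi\wedge\psi_a).
\end{align*}
By induction, eliminating $[U,o]$ adds at most the largest depth of a condition, and eliminating $\some$ adds nothing. Item (2) is proved for basic modal $\phi$ in \cite[Section 7.1]{AUS}, and it extends to $\lang$ by (1).
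\end{proof}

By (1), the truth of $\phi$ is invariant under bisimulations that respect the atoms of $\phi$, and it is not affected by removing the states that cannot be reached within $\delta(\phi)$ steps.

\section{Synthesis in doubly exponential time}\label{sec:upper}

We do not eliminate the quantifiers in the goal. Instead we show that an achievable goal is always achieved by a small tree, and we build an update that produces the first such tree that is available.

\subsection{Selectors}

A model is \emph{layered} if it comes with a \emph{level} function $\lambda:S\to\mathbb N$ such that $\lambda(t)=\lambda(s)+1$ whenever $sR_at$. Trees are layered. If $M$ is layered then so is $M*U$, with $\lambda(s,o)=\lambda(s)$.

The next definition is a quantitative form of closure under Skolem functions. The set $\sigma(s)$ contains the states that we must keep if we keep $s$.

\begin{definition}[Selector]
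A \emph{selector of rate $k$} on a layered model $M$ is a map $\sigma:S\to\mathcal P(S)$ such that for every $s$, all members of $\sigma(s)$ have level greater than $\lambda(s)$, and for every $j\geq1$ at most $k^j$ of them have level $\lambda(s)+j$. A set $X\subseteq S$ is \emph{$\sigma$-closed} if $\sigma(s)\subseteq X$ for all $s\in X$. The least $\sigma$-closed set containing $s$ is written $\sigma^*(s)$. The selector \emph{protects} $\phi$ if, for all $\sigma$-closed $X$ and all $s\in X$,
\[M|X,s\models\phi\quad\text{iff}\quad M,s\models\phi.\]
\end{definition}

The pointwise union of selectors of rates $k$ and $l$ has rate $k+l$, and it protects every formula that either of them protects.

\begin{lemma}\label{lem:closure}
If $\sigma$ has rate $k$, then $s\mapsto\sigma^*(s)\setminus\{s\}$ is a selector of rate $2k$.
\end{lemma}
\begin{proof}
Every member of $\sigma^*(s)$ ends a chain $s=s_0,\dots,s_r$ with $s_i\in\sigma(s_{i-1})$. Levels increase strictly along the chain. If it ends at level $\lambda(s)+j$ with $j\geq1$, then the increments $j_1,\dots,j_r$ are positive and sum to $j$. There are $2^{j-1}$ such sequences of increments, and each belongs to at most $k^{j_1}\cdots k^{j_r}=k^j$ chains.
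\end{proof}

\begin{lemma}\label{lem:selector}
For every $\phi\in\lang$ and every layered model $M$, some selector of rate $2^{|\phi|}$ on $M$ protects $\phi$.
\end{lemma}
\begin{proof}
We use induction on $\phi$, for all layered models simultaneously. In the estimates we use that a sum of numbers that are all at least $2$ is at most their product.

For atoms and $\top$ take $\sigma(s)=\emptyset$. For $\neg\psi$ take the selector for $\psi$. For a conjunction take the union of the selectors for the conjuncts.

\emph{Case $\Box_a\psi$.} Take the selector for $\psi$. For each $s$ where $\Box_a\psi$ is false, add to its value at $s$ one $a$-successor of $s$ where $\psi$ is false. The result protects $\Box_a\psi$ and has rate $2^{|\psi|}+1\leq2^{|\psi|+1}$.

\emph{Case $[U,o]\psi$.} Let $\tau$ be the selector for $\psi$ on $M*U$, and for each condition $\chi$ of $U$ let $\sigma_\chi$ be the selector for $\chi$ on $M$. Define
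\[\sigma(s)=\{t\mid(t,o'')\in\tau(s,o')\text{ for some }o',o''\in O\}\ \cup\ \bigcup_\chi\sigma_\chi(s).\]
Its rate is $|O|\cdot2^{|\psi|}+\sum_\chi2^{|\chi|}\leq2^{|U|+|\psi|}$. Let $X$ be non-empty and $\sigma$-closed. Every condition has the same truth value in $M|X$ as in $M$, at every state of $X$. Therefore $(M|X)*U=(M*U)|(X\times O)$. As $X\times O$ is $\tau$-closed, for $s\in X$ we obtain that $(M|X)*U,(s,o)\models\psi$ iff $M*U,(s,o)\models\psi$.

\emph{Case $\all\psi$.} If $M,s\models\all\psi$, let $\sigma(s)=\emptyset$. Otherwise choose $(U_s,o_s)$ with $M*U_s,(s,o_s)\not\models\psi$. Let $\tau_s$ be the selector for $\psi$ on $M*U_s$, let $Y_s=\tau_s^*(s,o_s)$, and let $\sigma(s)$ be the set of first coordinates of $Y_s\setminus\{(s,o_s)\}$. By Lemma~\ref{lem:closure}, $\sigma$ has rate $2\cdot2^{|\psi|}$.

Let $X$ be $\sigma$-closed and $s\in X$. If $M,s\models\all\psi$, then $M|X,s\models\all\psi$ by Proposition~\ref{prop:known}(2), because every refinement of $(M|X,s)$ is a refinement of $(M,s)$. Otherwise, $\psi$ is false in $((M*U_s)|Y_s,(s,o_s))$, because $\tau_s$ protects $\psi$. All first coordinates of $Y_s$ lie in $X$. So this pointed model is a refinement of $(M|X,s)$, by the relation linking $t$ to each $(t,o')\in Y_s$. Hence $M|X,s\not\models\all\psi$.
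\end{proof}

Note that the size of $U_s$ plays no role in the last case. A quantifier only doubles the rate.

\subsection{Small witnesses}

Let $Q$ be a set of at most $n$ atoms. Let $\trees(n,Q)$ be the set of trees with domain $\{1,\dots,m\}$, for some $m\leq2^{n^2}$, in which all atoms outside $Q$ are false. A node is specified by its parent, an agent and a subset of $Q$. So $\trees(n,Q)$ can be listed in time $2^{2^{O(n^2)}}$.

For a node $t$ of such a tree $T$, let $\lit_t$ be the conjunction of the literals over $Q$ that are true at $t$, and let
\[\eta_t=\lit_t\wedge\bigwedge_{a\in A}\ \bigwedge_{tR_at'}\Dia_a\eta_{t'}.\]
We write $\eta_T$ for the formula of the root. It has size $2^{O(n^2)}$. By induction on the tree, $M,s\models\eta_T$ iff there is a map from $T$ to $M$ that sends the root to $s$ and preserves arrows and the truth values of the atoms in $Q$.

\begin{lemma}\label{lem:small}
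Let $\phi$ have size at most $n$ and atoms in $Q$. Then $M,s\models\some\phi$ iff there is a $T\in\trees(n,Q)$ that satisfies $\phi$ and is such that $M,s\models\eta_T$.
\end{lemma}
\begin{proof}
Given such a $T$, take a map from $T$ to $M$ as above and give each node the whole valuation of its image. This does not change the atoms in $Q$, so we obtain a refinement of $(M,s)$ that satisfies $\phi$.

Conversely, suppose that a refinement $(N,r)$ of $(M,s)$ satisfies $\phi$. After unravelling we may assume that $N$ is a tree with root $r$. Let $\sigma$ be a selector of rate $2^n$ on $N$ that protects $\phi$. Then $N|\sigma^*(r),r\models\phi$. Let $T$ be the part of $N|\sigma^*(r)$ that is reachable from $r$ in at most $n-1$ steps, with the atoms outside $Q$ made false. By Proposition~\ref{prop:known}(1), $T$ satisfies $\phi$. By Lemma~\ref{lem:closure}, its number of nodes is at most
\[\sum_{j=0}^{n-1}2^{(n+1)j}\leq2\cdot2^{(n+1)(n-1)}=2^{n^2}.\]
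Applying \textbf{back} from the root downwards gives a map from $T$ to $M$ which shows that $M,s\models\eta_T$.
\end{proof}

We also have to recognize the trees that satisfy the goal.

\begin{lemma}\label{lem:check}
Let $\phi$ have size $n$ and set of atoms $Q$. Whether a given $T\in\trees(n,Q)$ satisfies $\phi$ can be decided by an alternating Turing machine in time $2^{O(n^2)}$ with $O(n)$ alternations, and hence deterministically in time $2^{2^{O(n^2)}}$.
\end{lemma}
\begin{proof}
We define a procedure $\mathit{Check}(\psi,N,Z)$, for a subformula $\psi$ of $\phi$ and a finite model $N$, that accepts iff $Z$ is the set of states of $N$ where $\psi$ is true.
\begin{itemize}
\item Atoms and $\top$ are checked directly.
\item For $\neg$, $\wedge$ and $\Box_a$, guess the truth sets of the immediate subformulas, verify that they yield $Z$, and universally choose one guess to check recursively.
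\item For $[U,o]\chi$, guess the truth sets in $N$ of the conditions of $U$, and build the product $N'$ according to these guesses. Guess the truth set $Z'$ of $\chi$ in $N'$, and verify that $Z=\{s\mid(s,o)\in Z'\}$. Universally choose one guess to check recursively.
\item For $\all\chi$, universally choose a state $s$ of $N$. Then choose $T'\in\trees(n,Q)$ with $N,s\models\eta_{T'}$, universally if $s\in Z$ and existentially if $s\notin Z$. Guess a set $Z'$ of nodes of $T'$ that contains the root iff $s\in Z$, and call $\mathit{Check}(\chi,T',Z')$.
\end{itemize}
Correctness follows by induction on $\psi$, using Lemma~\ref{lem:small} for $\neg\chi$ in the last case. The machine guesses a set $Z$ containing the root of $T$ and calls $\mathit{Check}(\phi,T,Z)$.

A branch of the computation has at most $n$ calls, each with a bounded number of alternations. Every model on it is obtained from a tree in $\trees(n,Q)$ by products with distinct occurrences of update models in $\phi$. These have at most $n$ outcomes in total, so the model has at most $2^{n^2+n}$ states. Basic modal formulas such as $\eta_{T'}$ can be evaluated in polynomial time. So each call takes time $2^{O(n^2)}$.
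\end{proof}

\subsection{Synthesis}

The procedure is given in Table~\ref{tab:synth}. The use of mutually exclusive source conditions to choose between alternatives at a single outcome is taken from the treatment of disjunction in \cite{AUS}.

\begin{table}[ht]
\centering
\begin{tabular}{lp{0.86\textwidth}}
\hline
\multicolumn{2}{c}{Procedure $\mathit{TreeSynth}(\phi)$}\\
\hline
1.&Let $n=|\phi|$ and let $Q$ be the set of atoms of $\phi$. List disjoint copies $T_1,\dots,T_r$ of the trees in $\trees(n,Q)$ that satisfy $\phi$.\\
2.&The outcomes of $U$ are the non-root nodes of these trees and a new outcome $o$.\\
3.&For each $a$-arrow of $T_i$ from a non-root node $t$ to $t'$, add $(t,\top)\to_a(t',\eta_{t'})$.\\
4.&For each $a$-arrow of $T_i$ from the root to $t'$, add $(o,\ \eta_{T_i}\wedge\bigwedge_{l<i}\neg\eta_{T_l})\to_a(t',\eta_{t'})$.\\
5.&Return $(U,o)$.\\
\hline
\end{tabular}
\caption{Synthesis from small trees}\label{tab:synth}
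\end{table}

\begin{theorem}\label{thm:upper}
For every $\phi\in\lang$ of size $n$, a solution with basic modal conditions can be computed in time $2^{2^{O(n^2)}}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:check}, step 1 takes time $2^{2^{O(n^2)}}$. The other steps take time polynomial in $r$ and $2^{n^2}$. The conditions of $U$ are basic modal, so $\dia{U,o}\phi\to\some\phi$ is valid.

Suppose that $M,s\models\some\phi$. By Lemma~\ref{lem:small} there is a least $i$ with $M,s\models\eta_{T_i}$. Link $(s,o)$ to the root of $T_i$, and link $(u,t)$ to $t$ whenever $t$ is a non-root node of $T_i$ and $M,u\models\eta_t$. We claim that this is a bisimulation between $M*U$ and $T_i$ for the atoms in $Q$.

Linked states agree on $Q$ because of the conjuncts $\lit_t$. Among the arrows leaving $o$, exactly those that come from $T_i$ have a source condition that is true at $s$. So if a state with first coordinate $u$ is linked to $t$, its $a$-successors are the pairs $(u',t')$ with $uR_au'$, $tR_at'$ and $M,u'\models\eta_{t'}$. Each of these is linked to $t'$. Conversely, for each $a$-successor $t'$ of $t$ there is such a pair, because $M,u\models\Dia_a\eta_{t'}$. This proves the claim. As $T_i$ satisfies $\phi$, we conclude that $M,s\models\dia{U,o}\phi$.
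\end{proof}

\begin{corollary}\label{cor:sat}
Satisfiability for AAUML is $\aexp$-complete.
\end{corollary}
\begin{proof}
As $\phi\to\some\phi$ is valid, Lemma~\ref{lem:small} shows that $\phi$ is satisfiable iff some tree in $\trees(n,Q)$ satisfies it. Guess that tree and apply Lemma~\ref{lem:check}. Satisfiability for one-agent RML is $\aexp$-hard \cite{BDP}, and by Proposition~\ref{prop:known}(2) that logic is the fragment of AAUML with only the modalities $\Box_a$ and $\all$.
\end{proof}

\section{Optimality}\label{sec:lower}

In this section we use one agent, whose name we omit. Our goal formula will demand that a table of $2^{n^2}$ bits is copied from one branch of a model to another. Conditions evaluated in the second branch cannot see the first, so the whole table has to be stored in an outcome. The difficulty is to express this demand in size $O(n)$.

Fix $n\geq1$ and atoms $p_1,\dots,p_n,q$. Let $\Sigma=\{0,1\}^n$, and let $\mathbf 0=(0,\dots,0)$. The \emph{letter} of a state is the element of $\Sigma$ given by its values of $p_1,\dots,p_n$. A path $u_0\dots u_j$, of length $j$, \emph{spells} the sequence of letters of $u_1,\dots,u_j$, and we say that $u_j$ is \emph{at distance $j$} from $u_0$. Let
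\[\ser_0=\top,\qquad\ser_{j+1}=\Dia\top\wedge\Box\ser_j.\]
So $\ser_j$ holds at $s$ iff every path from $s$ of length less than $j$ can be extended.

\subsection{Generating all words}

Let $F_i$ have outcomes $0,1$ and arrows $(0,\top)\to(c,\neg p_i)$ and $(1,\top)\to(c,p_i)$ for $c=0,1$. Define
\[\full=[F_1,0]\cdots[F_n,0]\,\ser_{n+1}.\]

\begin{lemma}\label{lem:full}
Let $t$ be a state of a model $N$, and let $u$ be a successor of $t$ with letter $\mathbf 0$.
\begin{enumerate}
\item If $N,t\models\full$, then every word in $\Sigma^n$ is spelled by a path from $u$.
\item If all states at distances $1,\dots,n$ from $t$ have successors with every letter, then $N,t\models\full$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the states of $N*F_1*\dots*F_n$ as $(v,c)$ with $c\in\Sigma$. The successors of $(v,c)$ are the pairs $(v',c')$ where $v'$ is a successor of $v$ with letter $c$, and $c'$ is arbitrary. This gives (2). For (1), take a word $c_1\dots c_n$ and let $u_0=u$. For $j=1,\dots,n$ in turn, $(u_{j-1},c_j)$ is at distance $j$ from $(t,\mathbf 0)$ and so has a successor. Hence $u_{j-1}$ has a successor $u_j$ with letter $c_j$.
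\end{proof}

\subsection{Comparing words}

To say that two paths spell the same word, we must compare $n$ atoms at each position. We use one update to choose the position and another to choose the atom.
\begin{itemize}
\item $C$ has outcomes $\star,0,1,\dots,n+2$. For $1\leq h\leq n+2$ it has arrows $(\star,\top)\to(h,\top)$ and $(h,\top)\to(h-1,\top)$.
\item $W$ has outcomes $\star,1,\dots,n$. For $1\leq i\leq n$ it has arrows $(\star,\top)\to(i,\top)$ and $(i,\ p_i\vee\Dia\Dia\top)\to(i,\top)$.
\end{itemize}
Let $\ev_0=\Box\bot$ and $\ev_{j+1}=\Box\bot\vee\Dia\Dia\ev_j$. The formula $\ev=\ev_{n+1}$ says that there is a dead end at an even distance of at most $2n+2$. Define
\[\uni=[C,\star][W,\star]\,\Box\neg(\ev\wedge\Dia\ev).\]

\begin{lemma}\label{lem:uni}
Suppose that $N,s\models\ser_{n+3}$. Then $N,s\models\uni$ iff, for every successor $t$ of $s$, all paths of length $n+1$ from $t$ spell the same word.
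\end{lemma}
\begin{proof}
The successors of $(s,\star,\star)$ in $N*C*W$ are the triples $(t,j+1,i)$, where $t$ is a successor of $s$, $0\leq j\leq n+1$ and $1\leq i\leq n$. Fix such a triple.

The paths from $(t,j+1)$ in $N*C$ correspond to the paths $u_0\dots u_l$ from $t$ with $l\leq j+1$, and end in $(u_l,j+1-l)$. In $N$, every path from $t$ of length at most $n+1$ can be extended. So $(u_l,j+1-l)$ satisfies $\Dia\Dia\top$ iff $l<j$, and it is a dead end iff $l=j+1$. Consequently, in outcome $i$, the update $W$ removes from these paths exactly the arrows that leave a state $(u_j,1)$ where $p_i$ is false.

It follows that there is a dead end at distance $j$ from $(t,j+1,i)$ iff $N,t\models\Dia^j\neg p_i$, that there is one at distance $j+1$ iff $N,t\models\Dia^jp_i$, and that there are none at other distances. So $\ev\wedge\Dia\ev$ holds at $(t,j+1,i)$ iff $p_i$ takes both values at distance $j$ from $t$. As shorter paths from $t$ extend to length $n+1$, the lemma follows.
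\end{proof}

A \emph{clash at $s$} consists of a successor $t$ of $s$ and two paths of length $n+1$ from $t$ that spell the same word but end with different values of $q$. Define
\[\clash=\some\bigl(\ser_{n+3}\wedge\uni\wedge\Dia(\Dia^{n+1}q\wedge\Dia^{n+1}\neg q)\bigr).\]

\begin{lemma}\label{lem:clash}
Suppose that $N,s\models\ser_{n+3}$. Then $N,s\models\clash$ iff there is a clash at $s$.
\end{lemma}
\begin{proof}
If $N,s\models\clash$, then by Lemma~\ref{lem:uni} there is a clash at the point of some refinement of $(N,s)$. By \textbf{back} and \textbf{atoms} it yields a clash at $s$.

Conversely, take a clash at $s$ and extend both of its paths by one step. Form the tree that consists of a copy of the arrow from $s$ to $t$, followed by two branches that are copies of the extended paths. This tree is a refinement of $(N,s)$. It satisfies $\ser_{n+3}$ and $\Dia(\Dia^{n+1}q\wedge\Dia^{n+1}\neg q)$, and by Lemma~\ref{lem:uni} it satisfies $\uni$.
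\end{proof}

\subsection{The lower bound}

Our goal is
\[\gamma_n=\ser_{n+3}\wedge\neg\clash\wedge\Dia(\full\wedge\Dia q\wedge\Dia\neg q).\]
It has size $O(n)$ and contains a single quantifier.

\begin{theorem}\label{thm:lower}
Every solution for $\gamma_n$ has at least $2^{2^{n^2}}$ outcomes.
\end{theorem}
\begin{proof}
Let $K$ be the model with one state for each valuation of $p_1,\dots,p_n,q$ and with the universal relation. Let $\kappa$ be the state where all these atoms are false. Other atoms are false throughout this proof.

For $f:\Sigma^n\to\{0,1\}$, let $L_f$ be the following model. Its states are the words over $\Sigma$ of length at most $n$. There is an arrow from $w$ to each state $wc$ with $c\in\Sigma$, and there is a loop at each word of length $n$. The letter of $wc$ is $c$, and that of the empty word $\varepsilon$ is $\mathbf 0$. The atom $q$ is true exactly at $\varepsilon$ and at the words $w\in\Sigma^n$ with $f(w)=1$. Let $M_f$ be the disjoint union of $L_f$ and $K$, with two new states $s,t$ where all atoms are false, and with new arrows $s\to t$, $t\to\varepsilon$ and $t\to\kappa$.

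First, $M_f,s\models\some\gamma_n$. To see this, replace $K$ by a second copy of $L_f$ in which $q$ is made false at $\varepsilon$, with that state in the role of $\kappa$. This is a refinement, because each state of the copy can be linked to the state of $K$ with the same valuation. It has no dead ends, and it has no clash at $s$, because a path from $t$ that spells $\mathbf 0w$ with $w\in\Sigma^n$ ends with $q$-value $f(w)$. By Lemmas~\ref{lem:full}(2) and~\ref{lem:clash}, it satisfies $\gamma_n$ at $s$.

Now let $(U,o)$ be a solution. Then $M_f*U,(s,o)\models\gamma_n$. So $(s,o)$ has a successor $(t,o')$ that satisfies $\full$ and has successors of the forms $(\varepsilon,o'')$ and $(\kappa,o_f)$. By Lemma~\ref{lem:full}(1), every $w\in\Sigma^n$ is spelled by a path from each of these two states. A path from $(\varepsilon,o'')$ that spells $w$ ends with $q$-value $f(w)$. By Lemma~\ref{lem:clash} there is no clash at $(s,o)$. Therefore:
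\begin{quote}
for every $w\in\Sigma^n$, some path from $(\kappa,o_f)$ spells $w$, and all such paths end with $q$-value $f(w)$.
\end{quote}
No arrow leaves $K$, so the truth of the conditions of $U$ at states of $K$ does not depend on $f$. The paths from $(\kappa,o_f)$ are thus the paths from that state in the fixed model $K*U$. Hence $o_f$ determines $f$. As $|\Sigma^n|=2^{n^2}$, there are at least $2^{2^{n^2}}$ outcomes.
\end{proof}

\begin{corollary}
For goals of size at most $n$, both the worst-case number of outcomes of a smallest solution and the time complexity of synthesis are $2^{2^{\Theta(n^2)}}$.
\end{corollary}

Our notion of size counts an atom or an outcome as one symbol. If their names are written in binary, then $\gamma_n$ has length $O(n\log n)$. In terms of that length $\ell$, the bounds are $2^{2^{O(\ell^2)}}$ and $2^{2^{\Omega(\ell^2/\log^2\ell)}}$.

\section{Synthesis for a group of agents}\label{sec:group}

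\subsection{$B$-restricted arrow updates}

For $B\subseteq A$, let $\lang_B$ be the basic modal language extended with the quantifier $\someB$ of \cite{RML}. The formula $\someB\phi$ holds at $(M,s)$ iff some $B$-refinement of $(M,s)$ satisfies $\phi$. As before, quantifiers do not contribute to depth. Multi-agent RML has these quantifiers for all groups. The $B$-restricted problem is described only informally in \cite{AUS}. We define it by the effect that the update must have.

\begin{definition}[$B$-restricted synthesis]
An arrow update $(U,o)$ is \emph{$B$-restricted} if $(M*U,(s,o))$ is a $B$-refinement of $(M,s)$ for all $(M,s)$. A \emph{$B$-solution} for $\phi\in\lang_B$ is a $B$-restricted $(U,o)$ such that $\models\someB\phi\leftrightarrow\dia{U,o}\phi$.
\end{definition}

For $B=A$ this is a special case of the problem solved in Theorem~\ref{thm:upper}. We first confirm that $B$-solutions exist for every $B$, as announced in \cite{AUS}. The formulas $\eta_\tau$ below come from the reduction axioms of \cite{RML}. Let $\exp_0(n)=n$, $\exp_{j+1}(n)=2^{\exp_j(n)}$ and $\tow(j)=\exp_j(1)$.

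\begin{proposition}\label{prop:Bupper}
For $\phi\in\lang_B$ of size $n$ and depth $d$, a $B$-solution can be computed in time $\exp_{d+O(1)}(n)$. Satisfiability for multi-agent RML can be decided within the same bound.
\end{proposition}
\begin{proof}
Let $Q$ be the set of atoms of $\phi$. A \emph{$0$-type} is a valuation of $Q$. A \emph{$(j+1)$-type} $\tau$ is a valuation of $Q$ together with a set $\tau_c$ of $j$-types for each agent $c$. Every pointed model has a $j$-type, which records its valuation and, if $j>0$, the $(j-1)$-types of its successors. Every type is realized. There are at most $\exp_{d+O(1)}(n)$ types with $j\leq d$.

Let $\lit_\tau$ describe the valuation of $\tau$. Put $\eta_\tau=\lit_\tau$ for $0$-types, and otherwise
\[\eta_\tau=\lit_\tau\wedge\bigwedge_{c\in A}\bigwedge_{\rho\in\tau_c}\Dia_c\eta_\rho\wedge\bigwedge_{c\notin B}\Box_c\bigvee_{\rho\in\tau_c}\eta_\rho.\]
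By induction on $j$, if $(M,u)$ has a $B$-refinement of $j$-type $\tau$, then $M,u\models\eta_\tau$.

Let the outcomes of $U_0$ be the $j$-types for $j\leq d$. Its arrows are $(\tau,\top)\to_c(\rho,\eta_\rho)$ for $\rho\in\tau_c$, and $(\tau,\top)\to_c(\tau,\top)$ for all $0$-types $\tau$ and all agents $c$. Suppose that $M,u\models\eta_\tau$. By induction, $(M*U_0,(u,\tau))$ has type $\tau$. It is also a $B$-refinement of $(M,u)$: link $v$ to $(v,\rho)$ whenever $M,v\models\eta_\rho$ or $\rho$ is a $0$-type. Here \textbf{forth} for $c\notin B$ follows from the last conjunct of $\eta_\rho$, or from the loops.

So $\eta_\tau$ says exactly that there is a $B$-refinement of type $\tau$. If the truth of $\psi$ depends only on the $j$-type, then $\someB\psi$ is equivalent to the disjunction of the $\eta_\tau$ for the $j$-types $\tau$ that satisfy $\psi$. This disjunction has depth at most $j$. By recursion on subformulas we can therefore compute the $d$-types $\tau_1,\dots,\tau_r$ that satisfy $\phi$, within the stated time. This also works if different groups occur in $\phi$, and it decides satisfiability.

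To obtain $U$, add an outcome $o$ to $U_0$. For each $i$, give $o$ a copy of every arrow leaving $\tau_i$, with source condition $\eta_{\tau_i}\wedge\bigwedge_{l<i}\neg\eta_{\tau_l}$. Also give it a copy of every arrow leaving a fixed $0$-type $\rho$, with source condition $\bigwedge_{l\leq r}\neg\eta_{\tau_l}$. Then $(s,o)$ has the same successors as $(s,\tau_i)$ for the least $i$ with $M,s\models\eta_{\tau_i}$, or as $(s,\rho)$ if there is no such $i$. Hence $(U,o)$ is a $B$-solution.
\end{proof}

\subsection{Encoding hereditarily finite sets}

From now on $\emptyset\neq B\neq A$, and we fix $a\in B$ and $b\notin B$. A $B$-refinement preserves the $b$-arrows up to bisimulation, so we can use them to encode sets. We use the $a$-arrows to store marks, which a refinement can set.

Let $H_0=\emptyset$ and $H_{j+1}=\mathcal P(H_j)$. These sets are transitive and increasing, and $|H_{j+1}|=\tow(j)$. Fix $k\geq2$ and a finite set $\mathit{Var}$ of variables, with two atoms $x^+,x^-$ for each variable $x$. Let the propositional formula $\mathsf{one}$, of size $O(|\mathit{Var}|^2)$, say that at most one of all these atoms is true. Write
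\[\E\psi=\bigvee_{j=1}^k\Dia_b^j\psi,\qquad\G\psi=\neg\E\neg\psi,\qquad\hat x=\Dia_ax^+.\]
For $Y\subseteq\mathit{Var}$, a \emph{$Y$-model} is a pointed model that satisfies
\[g_Y=\Box_b^{k+1}\bot\wedge\G\Bigl(\Box_a\mathsf{one}\wedge\bigwedge_{x\in Y}(\Dia_ax^+\leftrightarrow\neg\Dia_ax^-)\wedge\bigwedge_{x\notin Y}(\Dia_ax^+\wedge\Dia_ax^-)\Bigr).\]
Its \emph{nodes} are the states reached from the point by a non-empty $b$-path. So $\E$ and $\G$ quantify over the nodes. The \emph{value} of a node is $\val(u)=\{\val(u')\mid uR_bu'\}$. The $b$-paths from a node have length less than $k$, so the set $D$ of all values of nodes is a transitive subset of $H_k$. For $x\in Y$, a node is \emph{marked $x$} if it satisfies $\hat x$, and $\|x\|$ is the set of values of the nodes marked $x$.

For $x\notin Y$, an \emph{$x$-extension} of a $Y$-model is a $B$-refinement of it that is a $(Y\cup\{x\})$-model.

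\begin{lemma}\label{lem:ext}
Let $(M,s)$ be a $Y$-model and $x\notin Y$.
\begin{enumerate}
\item Given an $x$-extension, every node of either model has a counterpart in the other with the same atoms, the same value and the same marks from $Y$. In particular, $D$ and the sets $\|y\|$ for $y\in Y$ are the same in both models.
\item For every $v\in D$ there is an $x$-extension, with the same nodes, $b$-arrows and marks from $Y$, in which the nodes marked $x$ are exactly those of value $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The refinement relation satisfies \textbf{back} and \textbf{forth} for $b$. So it links every node of either model to a node of the other, and by induction on height linked nodes have equal values. Let $u$ be linked to the node $u'$ of the extension, and let $y\in Y$. Each of $u$ and $u'$ satisfies exactly one of $\Dia_ay^+$ and $\Dia_ay^-$. By \textbf{back}, $u$ satisfies the one that $u'$ satisfies.

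(2) Remove the $a$-arrows from nodes of value $v$ to $x^-$-states, and those from the other nodes to $x^+$-states. The identity relation shows that this is a $B$-refinement. Because of $\Box_a\mathsf{one}$, no other variable is affected.
\end{proof}

We say that the extension in (2) \emph{marks $v$ with $x$}. In a formula that is to be evaluated in $Y$-models, we write $\exists x\,\psi$ for $\someB(g_{Y\cup\{x\}}\wedge\psi)$, where $\psi$ is in turn to be evaluated in $(Y\cup\{x\})$-models. This says that some $x$-extension satisfies $\psi$. We write $\forall x$ for $\neg\exists x\neg$. Bound variables are always distinct from each other and from those in $Y$, and $\mathit{Var}$ is the set of variables that are used. Define
\begin{align*}
\same_0(x)&=\G\neg\hat x,\\
\same_{j+1}(x)&=\forall y\,\Bigl(\E(\hat x\wedge\Dia_b\hat y)\to\exists z\,\bigl(\same_j(z)\wedge\E(\hat y\wedge\hat z)\wedge\G(\hat x\to\Dia_b\hat z)\bigr)\Bigr).
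\end{align*}
Note that $\same_j$ occurs only once in $\same_{j+1}$.

\begin{lemma}\label{lem:same}
A $Y$-model with $x\in Y$ satisfies $\same_j(x)$ iff $\|x\|\subseteq H_j$ and $\|x\|$ has at most one element.
\end{lemma}
\begin{proof}
The case $j=0$ is immediate. In the induction step we use throughout that extensions preserve the sets $\|\cdot\|$, by Lemma~\ref{lem:ext}(1).

Suppose that $\|x\|\subseteq H_{j+1}$ has at most one element. Take a $y$-extension in which a node $u$ marked $x$ has a $b$-successor $u'$ marked $y$. Then $\|x\|=\{\val(u)\}$ and $\val(u')\in\val(u)\subseteq H_j$. Mark $\val(u')$ with $z$. Then $\same_j(z)$ holds by the induction hypothesis, and $u'$ is marked both $y$ and $z$. Every node marked $x$ has value $\val(u)$, and so has a $b$-successor marked $z$. Hence $\same_{j+1}(x)$ holds.

Conversely, suppose that $\same_{j+1}(x)$ holds, and let $v'\in v\in\|x\|$. Mark $v'$ with $y$. Then $\E(\hat x\wedge\Dia_b\hat y)$ holds, so some $z$-extension satisfies the three conjuncts. As $\|y\|=\{v'\}$, the second conjunct gives $v'\in\|z\|$. The first then gives $\|z\|=\{v'\}$ and $v'\in H_j$. By the third, $v'$ belongs to every member of $\|x\|$. As $v$ and $v'$ were arbitrary, the members of $\|x\|$ are subsets of $H_j$ and of each other.
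\end{proof}

\subsection{The lower bound for groups}

\begin{theorem}\label{thm:Blower}
Let $\emptyset\neq B\neq A$. For every $k\geq2$ there is a goal in $\lang_B$, of size $O(k^4)$ and depth $k+2$, for which every $B$-solution has at least $\tow(k-2)$ outcomes.
\end{theorem}
\begin{proof}
Let $q$ be a new atom, and let
\[\beta_k=g_{\{x\}}\wedge\same_k(x)\wedge\Dia_b(q\wedge\Dia_b\hat x)\wedge\Dia_b(\neg q\wedge\Dia_b\hat x).\]
It uses $2k+1$ variables and $2k+1$ formulas $g_Y$, each of size $O(k^3)$. So its size is $O(k^4)$.

For $v\in H_{k-1}$ we define a model $M_v$. Its states are $s$, $t_0$, $t_1$, the members of $H_{k-1}$, and for each atom $y^+$ or $y^-$ one further state where only that atom is true. The $b$-arrows lead from $s$ to $t_0$ and $t_1$, from $t_0$ to $v$, from $t_1$ to all members of $H_{k-1}$, and from each member of $H_{k-1}$ to its elements. The $a$-arrows lead from every node to all the further states. The atom $q$ is true at $t_0$, and no other atoms are true. Then $(M_v,s)$ is an $\emptyset$-model, and marking $v$ with $x$ makes $\beta_k$ true.

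Let $(U,o)$ be a $B$-solution. Then $(M_v*U,(s,o))$ satisfies $\beta_k$ and is an $x$-extension of $(M_v,s)$. By Lemma~\ref{lem:ext}(1), each of its nodes that satisfies $q$ has the value $\{v\}$ of $t_0$. The third conjunct of $\beta_k$ therefore gives $v\in\|x\|$, and Lemma~\ref{lem:same} gives $\|x\|=\{v\}$. By the fourth conjunct, some node $(t_1,o_v)$ has a $b$-successor marked $x$. All such successors have value $v$.

The submodel of $M_v$ generated by $t_1$ does not depend on $v$. So the submodel of $M_v*U$ generated by $(t_1,o_v)$ depends only on $o_v$. Hence $o_v$ determines $v$, and $U$ has at least $|H_{k-1}|=\tow(k-2)$ outcomes.
\end{proof}

\begin{corollary}
For non-empty $B\subseteq A$, $B$-restricted synthesis is elementary iff $B=A$.
\end{corollary}

\subsection{Refinement modal logic}

The class \textsc{Tower} consists of the problems decidable in time $\tow(e(n))$ for some elementary function $e$. Completeness is with respect to elementary reductions \cite{Schmitz}. Theories of finite levels of sets are a classical source of non-elementary lower bounds, see \cite{Vorobyov}. We include the standard argument for the version that we need.

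\begin{lemma}\label{lem:sets}
It is \textsc{Tower}-hard to decide, given $k\geq2$ in unary and a first-order sentence $\theta$, whether $(H_k,\in)\models\theta$.
\end{lemma}
\begin{proof}
Take a Turing machine that runs in time $\tow(e(n))$, and an input $w$. The proof of Trakhtenbrot's theorem \cite[Section 9.1]{Libkin} yields a sentence $\theta_w$, with unary and binary relation symbols, that has a finite model iff $w$ is accepted. In that case it has a model of size polynomial in $|w|$ and the running time. This size is at most $|H_l|$, for an $l$ that can be computed from $w$ in elementary time.

If the domain of a structure is a subset of $H_l$, then this domain and its relations, coded by Kuratowski pairs, are members of $H_{l+3}$. Let $\theta$ say that there are sets coding a non-empty domain and relations that satisfy $\theta_w$. Any such sets in $H_{l+3}$ give a finite model of $\theta_w$. So $(H_{l+3},\in)\models\theta$ iff $w$ is accepted.
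\end{proof}

\begin{theorem}\label{thm:tower}
If $\emptyset\neq B\neq A$, then satisfiability for $\lang_B$ is \textsc{Tower}-complete. Satisfiability for RML with at least two agents is also \textsc{Tower}-complete.
\end{theorem}
\begin{proof}
Membership follows from Proposition~\ref{prop:Bupper}. It suffices to show hardness for $\lang_B$. We translate first-order formulas with distinct bound variables into $\lang_B$. The translation commutes with $\neg$ and $\wedge$, and
\begin{align*}
(x=y)^\circ&=\exists z\,\bigl(\same_k(z)\wedge\E(\hat x\wedge\hat z)\wedge\E(\hat y\wedge\hat z)\bigr),\\
(x\in y)^\circ&=\exists z\,\bigl(\same_k(z)\wedge\E(\hat x\wedge\hat z)\wedge\E(\hat y\wedge\Dia_b\hat z)\bigr),\\
(\exists x\,\theta)^\circ&=\exists x\,\bigl(\same_k(x)\wedge\E\hat x\wedge\theta^\circ\bigr).
\end{align*}
The formula $\theta^\circ$ has $O(k|\theta|)$ variables and quantifiers, and can be computed in polynomial time.

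Consider a $Y$-model in which every free variable $x$ of $\theta$ belongs to $Y$ and has $\|x\|=\{v_x\}$. We claim that it satisfies $\theta^\circ$ iff $(D,\in)$ satisfies $\theta$ under the assignment $x\mapsto v_x$. In the two atomic cases, by Lemma~\ref{lem:same}, the first two conjuncts force $\|z\|=\{v_x\}$. The third conjunct then implies $v_x=v_y$ or $v_x\in v_y$, respectively. Conversely, if that relation holds, then marking $v_x$ with $z$ makes all three conjuncts true. In the quantifier case, $\same_k(x)\wedge\E\hat x$ says that $\|x\|$ is a singleton. By Lemma~\ref{lem:ext}, every singleton subset of $D$ occurs as $\|x\|$ in some $x$-extension, and every $x$-extension preserves $D$ and the values of the other variables. The claim follows by induction.

Let the first-order sentence $\alpha_k$ say that the domain is non-empty, and that $x\cup\{y\}$ exists for all $x$ and all $y$ that admit no chain $y\ni y_1\ni\dots\ni y_{k-1}$. In a transitive $D\subseteq H_k$, this condition on $y$ means that $y\in H_{k-1}$. So $H_k$ satisfies $\alpha_k$. Conversely, suppose that a transitive $D\subseteq H_k$ satisfies $\alpha_k$. Then $\emptyset\in D$. If $j<k$ and $H_j\subseteq D$, then adding elements one at a time shows that $H_{j+1}\subseteq D$. So $D=H_k$.

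There is an $\emptyset$-model with $D=H_k$: take $b$-arrows from the point to all members of $H_k$ and from each member to its elements, and $a$-arrows as in the proof of Theorem~\ref{thm:Blower}. Therefore $g_\emptyset\wedge(\alpha_k\wedge\theta)^\circ$ is satisfiable iff $(H_k,\in)\models\theta$. Hardness now follows from Lemma~\ref{lem:sets}.
\end{proof}

\section{Conclusions and further research}

\paragraph*{Conclusions}
Arrow update synthesis has complexity $2^{2^{\Theta(n^2)}}$. Nested quantifiers do not make it non-elementary, and one quantifier already attains the worst case. The behaviour conjectured in \cite{AUS} does occur when quantifiers and updates are restricted to a non-empty proper subgroup of the agents. The proof of Lemma~\ref{lem:selector} shows where the difference lies: a formula $\all\phi$ remains true when arbitrary states are removed, whereas its counterpart for a proper subgroup need not. Satisfiability is divided in the same way, between $\aexp$ and \textsc{Tower}.

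\paragraph*{Further research on the height of the tower}
For a non-empty proper subgroup and goals of size $n$, our lower and upper bounds are towers of height $\Omega(n^{1/4})$ and $O(n)$. We have not determined the exact height.

\paragraph*{Knowledge and belief}
Like the synthesis theorem of \cite{AUS}, our results concern the class of all relational models. We leave open the complexity of synthesizing arrow updates that must preserve the classes $\mathcal S5$ or $\mathcal{KD}45$.

\begin{thebibliography}{99}

\bibitem{AL}
A.~Achilleos and M.~Lampis.
\newblock Closing a gap in the complexity of refinement modal logic.
\newblock arXiv:1309.5184, 2013.

\bibitem{BD}
B.~Bednarczyk and S.~Demri.
\newblock Why does propositional quantification make modal and temporal logics on trees robustly hard?
\newblock {\em Logical Methods in Computer Science}, 18(3), 2022. arXiv:2104.13122.

\bibitem{RML}
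L.~Bozzelli, H.~van Ditmarsch, T.~French, J.~Hales, and S.~Pinchinat.
\newblock Refinement modal logic.
\newblock {\em Information and Computation}, 239:303--339, 2014.

\bibitem{BDP}
L.~Bozzelli, H.~van Ditmarsch, and S.~Pinchinat.
\newblock The complexity of one-agent refinement modal logic.
\newblock {\em Theoretical Computer Science}, 603:58--83, 2015. Extended abstract in {\em Proc.\ of 23rd IJCAI}, 2013.

\bibitem{FHT}
T.~French, J.~Hales, and E.~Tay.
\newblock A composable language for action models.
\newblock In {\em Advances in Modal Logic 10}, pages 197--216, 2014.

\bibitem{Hales}
J.~Hales.
\newblock Arbitrary action model logic and action model synthesis.
\newblock In {\em Proc.\ of 28th LICS}, pages 253--262, 2013.

\bibitem{KR}
B.~Kooi and B.~Renne.
\newblock Generalized arrow update logic.
\newblock In {\em Proc.\ of 13th TARK}, pages 205--211, 2011.

\bibitem{Libkin}
L.~Libkin.
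\newblock {\em Elements of Finite Model Theory}.
\newblock Springer, 2004.

\bibitem{Schmitz}
S.~Schmitz.
\newblock Complexity hierarchies beyond Elementary.
\newblock {\em ACM Transactions on Computation Theory}, 8(1), 2016. arXiv:1312.5686.

\bibitem{AUS}
H.~van Ditmarsch, W.~van der Hoek, B.~Kooi, and L.B.~Kuijer.
\newblock Arrow update synthesis.
\newblock arXiv:1802.00914, 2018.

\bibitem{Vorobyov}
S.~Vorobyov.
\newblock The most nonelementary theory.
\newblock {\em Information and Computation}, 190(2):196--219, 2004.

\end{thebibliography}

\end{document}
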